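\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem*{cor}{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\su}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{{\mathcal P}}
\newcommand{\pkl}{\p_\ka\la}
\newcommand{\bi}{\bigcup}

\begin{document}
\title{Nonreflection in $\pkl$ by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E05}
\begin{abstract}
Shelah and Shioya constructed nonreflecting stationary subsets of
$\pkl$ by means of infinite games and a filter on $[\la]^\mu$.
We prove their main theorem, from weaker hypotheses, with a different
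set whose stationarity follows from Fodor's lemma and the pigeonhole
principle. A separate argument then removes the remaining
hypotheses for every regular $\ka\ge\om_2$.
\end{abstract}
\maketitle

\section{Introduction}

Stationary reflection for $\p_{\om_1}\la$ goes back to Foreman, Magidor
and Shelah~\cite{fms}, who derived it from Martin's Maximum.
The principle makes sense for any regular uncountable $\ka$.
Given cardinals $\ka\le\mu<\la$, call $S\su\pkl$
{\it $\mu$-nonreflecting} if there is no $\mu\su A\su\la$ of size $\mu$
for which $S\cap\p_\ka A$ is stationary in $\p_\ka A$.
Stationary reflection for $\pkl$ asserts that no stationary subset of
$\pkl$ is $\ka$-nonreflecting.

Above $\om_1$ the principle is false.
For large $\la$ this was shown by Feng and Magidor~\cite{fem}
when $\ka$ is a successor, and by Foreman and Magidor~\cite{fom}
in general.
Shelah and Shioya reached $\la=\ka^+$, first under a covering
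assumption on $\ka$ \cite[Theorem~2]{ss} and then, in the journal
version \cite{ss2}, without it:

\begin{thm}[Shelah--Shioya]\label{every}
If $\ka\ge\om_2$ is regular and $\la\ge\ka^+$, then
stationary reflection for $\pkl$ is false.
\end{thm}

The main theorem of \cite{ss}, Theorem~3 there, produces a
$\mu$-nonreflecting stationary set from a suitable stationary
$T\su\p_\ka\mu$ of size $\mu$ and an assumption on a covering number
of $\la$.
Its proof puts a filter on $[\la]^\mu$, splits $[\la]^\mu$ into positive
sets indexed by $T$, and attaches a closed game to each member of $T$.
A winning strategy in one of the games is found by determinacy and a
simultaneous play against $\mu$ strategies.

In \S3 we prove that theorem with no filter on $[\la]^\mu$, no splitting,
no games and no covering number. Theorem~\ref{every} is a special case.
Here is the idea for $\la=\mu^+$.
Fix an injection $e_\eta:\eta\to\mu$ for each $\eta<\mu^+$, and consider
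the sets $x$ that are {\it not} closed under $e_{\sup x}$.
If $\mu<\eta$ and $\cf\eta<\ka$, these sets are plainly nonstationary
in $\p_\ka\eta$.
On the other hand, every club in $\p_\ka\mu^+$ has $\ka$ members
which share their supremum $\eta$ and their trace $z$ on $\mu$,
and whose union has size $\ka$.
The injection $e_\eta$ cannot map all of them into $z$.

Several ingredients are borrowed.
Pressing down on a stationary family of closed sets, in order to extend
a set without changing its trace, is a device of Baumgartner and
Taylor~\cite{bt}; see \cite{sh} for related work on $\pkl$.
Chains are interleaved to equalize their suprema in the account of
the Foreman--Magidor example in \cite[\S4]{ss}.
The use of $T$ to prevent reflection at large cofinalities is adapted
from \cite[\S3]{ss}.
Our comparison of proofs refers to the text of \cite{ss};
from \cite{ss2} we have consulted only the statement of the result.

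In \S4, which is not needed for the main theorem, we go on to prove

\begin{thm}\label{all}
If $\ka\ge\om_2$ is regular and $\ka\le\mu<\la$, then some
stationary subset of $\pkl$ is $\mu$-nonreflecting.
\end{thm}

\section{Preliminaries}

Unexplained notation is that of \cite{k}.
From now on $\ka$ is regular and uncountable, and $\ka\le\mu<\la$ are
cardinals.
The set of ordinals below $\theta$ of cofinality $\nu$ is $S^\nu_\theta$.
For a function $g$ and any set $x$, we let $g``x$ be the image of
$x\cap\operatorname{dom}g$, and call $x$ closed under $g$ if $g``x\su x$.

For $x\su\la$ put
\[
\de(x)=\sup\{\al+1:\al\in x\cap\mu^+\}.
\]
Thus $x\cap\mu^+\su\de(x)$, and $\de(x)<\mu^+$ if $|x|\le\mu$.
We fix once and for all an injection $e_\eta:\eta\to\mu$ for each
$\eta<\mu^+$.

Given $f:[\la]^{<\om}\to\pkl$, call $x\su\la$ $f$-closed if
$f(a)\su x$ for all finite $a\su x$.
Let $\cl_fx$ be the least $f$-closed superset of $x$, and $C(f)$ the
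set of $f$-closed members of $\pkl$.
The sets $C(f)$ generate the club filter on $\pkl$.
This fact and the following standard lemma are due to Menas~\cite{me}.

\begin{lem}\label{lift}
Let $T$ be stationary in $\p_\ka\mu$, $f:[\la]^{<\om}\to\pkl$ and
$b\in\pkl$. Then $x\cap\mu\in T$ for some $b\su x\in C(f)$.
\end{lem}

\begin{proof}
Take $z\in T$ such that $\cl_f(a\cup b)\cap\mu\su z$ for all finite
$a\su z$. Then $x=\bi\{\cl_f(a\cup b):a\in[z]^{<\om}\}$ is in $C(f)$,
includes $b$ and satisfies $x\cap\mu=z$.
\end{proof}

\section{Main Theorem}

If $\ka\ge\om_2$, then $T=S^{\om_1}_\ka$ is stationary in $\p_\ka\ka$,
and a countable subset of an ordinal $z\in T$ is included in some
$\xi\in z$.
So Theorem~\ref{every} is the case $\mu=\ka$, $c_\xi=\xi$ of

\begin{thm}\label{main}
Let $\{c_\xi:\xi<\mu\}\su\p_\ka\mu$, and let $T\su\p_\ka\mu$ be
stationary with $|T|\le\mu$.
Suppose that for $z\in T$ every countable subset of $z$ is included in
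$c_\xi$ for some $\xi\in z$. Then
\[
S=\{x\in\pkl:x\cap\mu\in T\land\cf\de(x)=\om\land
e_{\de(x)}``x\not\su x\}
\]
is stationary and $\mu$-nonreflecting.
\end{thm}

\begin{proof}
We check the two properties in turn.

\begin{clm}\label{stat}
$S$ meets $C(f)$ for every $f:[\la]^{<\om}\to\pkl$.
\end{clm}

\begin{proof}
For $\al\in S^\om_{\mu^+}$ Lemma~\ref{lift} gives $x_\al\in C(f)$ such
that $x_\al\cap\mu\in T$ and $x_\al\cap\al$ is cofinal in $\al$.
Since $|T|\le\mu$, there is $z\in T$ for which
$Y=\{\al\in S^\om_{\mu^+}:x_\al\cap\mu=z\}$ is stationary in $\mu^+$.
Set
\[
X=\{x\in C(f):x\cap\mu=z\land
\{\al\in Y:x\su x_\al\}\text{ is stationary}\}.
\]
Then $\cl_fz\in X$, as $z\su\cl_fz\su x_\al$ for all $\al\in Y$.
Moreover
\begin{equation}\tag{$*$}
\text{for $x\in X$ and $\be<\mu^+$ there is $x\su y\in X$ with
$\de(y)>\be$.}
\end{equation}
Indeed, for each $\al\in Y$ above $\be$ with $x\su x_\al$, pick a point of
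$x_\al$ in the interval $[\be,\al)$.
By Fodor's lemma the same point $\ga$ is picked for stationarily many
$\al$. The set $y=\cl_f(x\cup\{\ga\})$ lies between $z$ and each of these
$x_\al$, hence is in $X$.

By $(*)$ the set $\mu^+\cap\bi X$ is unbounded in $\mu^+$.
So we can choose distinct ordinals $\ga_i<\mu^+$ and sets $x^i_0\in X$
with $\ga_i\in x^i_0$, for $i<\ka$.
Given $\lan x^i_n:i<\ka\ran$, let
$\eta_n=\sup_{i<\ka}\de(x^i_n)<\mu^+$, and use $(*)$ to choose
$x^i_n\su x^i_{n+1}\in X$ with $\de(x^i_{n+1})>\eta_n$ for each $i<\ka$.

The $\eta_n$ increase strictly, so $\eta=\sup_{n<\om}\eta_n$ has
cofinality $\om$.
Each $x^i=\bi_{n<\om}x^i_n$ is in $C(f)$ and satisfies
$x^i\cap\mu=z$ and $\de(x^i)=\eta$.
Since $e_\eta$ is injective and $|z|<\ka$, there is $i<\ka$ with
$e_\eta(\ga_i)\in\mu-z$.
Then $x^i$ is not closed under $e_\eta$, so $x^i\in S$.
\end{proof}

\begin{clm}
If $\mu\su A\su\la$ and $|A|=\mu$, then $S$ misses a club in $\p_\ka A$.
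\end{clm}

\begin{proof}
Set $\eta=\de(A)$.
Since $\mu\su A$, the set $D=\{x\in\p_\ka A:e_\eta``x\su x\}$ is club.

Suppose first $\cf\eta<\ka$, which includes the case of a successor
$\eta$. Fix $b\in\p_\ka A$ with $\de(b)=\eta$.
If $b\su x\in D$, then $\de(x)=\eta$, and hence $x\notin S$.

Suppose next $\cf\eta\ge\ka$.
For $\xi<\mu$ the set $e_\eta^{-1}``c_\xi$ has size $<\ka$, so it is
included in some ordinal $g(\xi)\in A\cap\eta$.
We show that no $x\in D$ closed under $g$ is in $S$.
Otherwise there is a countable $b\su x\cap\mu^+$ with $\de(b)=\de(x)$.
As $e_\eta``b\su x\cap\mu\in T$, we have $e_\eta``b\su c_\xi$ for some
$\xi\in x\cap\mu$.
Then $b\su g(\xi)\in x$, so $\de(b)\le g(\xi)<\de(x)$, a contradiction.
\end{proof}

The two claims prove the theorem.
\end{proof}

In particular we recover \cite[Theorem~3]{ss}, without its assumption
$\cov(\la,\mu^+,\mu^+,\nu)=\la$:

\begin{cor}
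Let $\nu<\ka$ be regular and uncountable,
$\{c_\xi:\xi<\mu\}\su\p_\nu\mu$, and $T\su\p_\ka\mu$ a stationary set of
size $\mu$. If $\{c_\xi:\xi\in z\}$ is unbounded in $\p_\nu z$
for each $z\in T$, then some stationary subset of $\pkl$ is
$\mu$-nonreflecting.
\end{cor}

\begin{proof}
We have $\p_\nu\mu\su\p_\ka\mu$, and every countable subset of $z$ is in
$\p_\nu z$. So Theorem~\ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{all}}

As noted in \cite{ss}, a set $T$ as above need not exist; there is none
if $\cf\mu<\ka$. We now do without it.
For regular $\mu$ we apply Claim~\ref{stat} to $\p_\mu\la$ and pass to a
small subset.
For singular $\mu$ we use Shelah's theorem on scales
\cite[Chapter~II]{s1}: if $\rho=\cf\mu<\mu$, there are an increasing
sequence $\lan\mu_i:i<\rho\ran$ of regular cardinals with supremum $\mu$
and a sequence $\lan h_\eta:\eta<\mu^+\ran$ which is increasing and
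cofinal in $\prod_{i<\rho}\mu_i$ under eventual domination.
Obtaining nonreflection from pcf theory is Shelah's idea
(see \cite[\S1]{ss}), and our stationarity argument in that case is the
familiar construction of tight structures (see \cite{cfm}).
We include the singular case for completeness and claim no novelty
for it.

\begin{proof}[Proof of Theorem~\ref{all}]
We begin with notation common to both cases.
Given $\mu\su A\su\la$ of size $\mu$, fix a cofinal subset $B$ of
$A\cap\mu^+$ of order type $\theta=\cf\de(A)\le\mu$.
Let $D$ be the club of all $x\in\p_\ka A$ closed under the map
$\al\mapsto\min(B-\al)$ on $A\cap\mu^+$, and let $K=\{\de(b):b\su B\}$.
Then
\[
\de(x)=\de(x\cap B)\in K\quad\text{for }x\in D.
\]
Since $\de(b)$ depends only on the initial segment of $B$ generated by
$b$, we have $|K|<\mu$ whenever $\theta<\mu$.

\medskip
{\it Case 1: $\mu$ is regular.}
Let $S$ be the set of $x\in\pkl$ such that
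\[
\cf\de(x\cap\mu)=\om_1\land\cf\de(x)=\om\land
e_{\de(x)}``x\not\su\de(x\cap\mu).
\]

To see that $S$ is stationary, fix $f:[\la]^{<\om}\to\pkl$.
Apply Claim~\ref{stat} with $\mu$ in place of $\ka$ and $T=S^{\om_1}_\mu$.
We get an $f$-closed $y\in\p_\mu\la$ and $\al\in y\cap\mu^+$ such that
$y\cap\mu\in S^{\om_1}_\mu$, $\cf\de(y)=\om$ and
$e_{\de(y)}(\al)\notin y\cap\mu$.
Take $b\su y$ of size $\om_1$ with $\al\in b$, $\de(b\cap\mu)=y\cap\mu$
and $\de(b)=\de(y)$.
Since $\ka\ge\om_2$ and $b\su\cl_fb\su y$, we have $\cl_fb\in S\cap C(f)$.

To see that $S$ is $\mu$-nonreflecting, fix $A$ as above.
If $\theta=\mu$, let $p:\mu\to B$ be the increasing enumeration.
For $x\in D$ closed under $p$ and $p^{-1}$, the sets $x\cap B$ and
$x\cap\mu$ have the same order type.
Hence $\cf\de(x)=\cf\de(x\cap\mu)$ and $x\notin S$.
If $\theta<\mu$, define $g:A\cap\mu^+\to\mu$ by
$g(\al)=\sup\{e_\eta(\al):\al<\eta\in K\}$.
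For $x\in D$ closed under $g$ we have
$e_{\de(x)}(\al)\le g(\al)<\de(x\cap\mu)$ for all $\al\in x\cap\mu^+$.
Again $x\notin S$.

\medskip
{\it Case 2: $\mu$ is singular.}
Fix $\rho$, $\mu_i$ and $h_\eta$ as in Shelah's theorem. Set
\[
S=\{x\in\pkl:\exists j\in x\cap\rho\ \forall i\in\rho-j\
(x\cap\mu_i\su h_{\de(x)}(i))\}.
\]

To see that $S$ is stationary, fix $f:[\la]^{<\om}\to\pkl$ and
$\si\in\{\om,\om_1\}$ different from $\rho$.
Build an increasing sequence $\lan y_t:t<\si\ran$ of $f$-closed sets of
size $\max\{\ka,\rho\}<\mu$ with $\rho\su y_0$, together with ordinals
$\eta_t\in y_{t+1}\cap\mu^+$, so that $\eta_t\ge\de(y_t)$ and
$y_t\cap\mu_i\su h_{\eta_t}(i)$ for all large $i<\rho$.
This is possible because $y_t\cap\mu_i$ is bounded in $\mu_i$ once
$\mu_i>|y_t|$.
Set $y=\bi_{t<\si}y_t$ and $\eta=\de(y)$.
As $\eta_t<\eta$, there is $j_t<\rho$ with
$y_t\cap\mu_i\su h_\eta(i)$ for all $i\in\rho-j_t$.
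Since $\si$ and $\rho$ are distinct regular cardinals, some $j<\rho$
bounds $j_t$ for cofinally many $t<\si$.
Hence $y\cap\mu_i\su h_\eta(i)$ for all $i\in\rho-j$.
Now $x=\cl_f(\{j\}\cup\{\eta_t:t<\si\})$ is a subset of $y$ of size
$<\ka$ with $\de(x)=\eta$. So $j$ witnesses $x\in S$.

To see that $S$ is $\mu$-nonreflecting, fix $A$ as above.
Since $\mu$ is singular, $\theta<\mu$, so $|K|<\mu_k$ for some $k<\rho$.
For $j<\rho$ let $j^*=\max\{j,k\}$ and
$g(j)=\sup\{h_\eta(j^*):\eta\in K\}<\mu_{j^*}$.
Suppose $x\in D$ is closed under $g$.
For each $j\in x\cap\rho$ we have $g(j)\in x\cap\mu_{j^*}$ and
$g(j)\ge h_{\de(x)}(j^*)$. Thus no $j$ witnesses $x\in S$.
\end{proof}

\end{document}
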